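\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Null controllability of coupled degenerate systems]
{A smooth Carleman weight and null controllability of coupled degenerate systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ait Ben Hassi, Ammar Khodja, Hajjaj and
Maniar that two fully coupled, weakly degenerate parabolic equations with
different diffusion coefficients are null controllable by one force. The proof
uses a single smooth Carleman weight, which is linear near the degeneracy and is
the same for all exponents. It needs no Hardy--Poincar\'e inequality, no
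Caccioppoli inequality and no earlier Carleman estimate.
\end{abstract}
\maketitle

\section{Introduction}

Let $T>0$, $Q=(0,T)\times(0,1)$, and let $\omega\subset(0,1)$ be an open interval.
We consider the system
\begin{equation}\label{sys}
\begin{aligned}
&u_t-(x^{\alpha_1}u_x)_x+b_{11}u+b_{12}v=h1_\omega &&\text{in }Q,\\
&v_t-(x^{\alpha_2}v_x)_x+b_{22}v+b_{21}u=0 &&\text{in }Q,\\
&u=v=0 &&\text{on }(0,T)\times\{0,1\},\\
&u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0 &&\text{in }(0,1),
\end{aligned}
\end{equation}
with $\alpha_1,\alpha_2\in(0,1)$, $b_{ij}\in L^\infty(Q)$, $u_0,v_0\in L^2(0,1)$
and $h\in L^2(Q)$. All functions are real. Suppose that, for some $\mu>0$ and some
nonempty open interval $\omega_1\Subset\omega$,
\begin{equation}\label{coupling}
b_{21}\ge\mu\ \text{ on }(0,T)\times\omega_1,
\qquad\text{or}\qquad
b_{21}\le-\mu\ \text{ on }(0,T)\times\omega_1 .
\end{equation}
Ait Ben Hassi, Ammar Khodja, Hajjaj and Maniar \cite[Theorem 4.2]{AAHM} proved
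that every initial state can then be steered to zero at time $T$. Our purpose is
to give a simpler proof under the same hypotheses.

For one degenerate equation, the Carleman method of Fursikov and Imanuvilov
\cite{FI} was adapted in \cite{ACF,CMV,MV}, with a weight built on
$x^{2-\alpha}$. Cascade systems, in which $b_{12}=0$, are treated in
\cite{CT,AAHM0,XYZZ}. Work subsequent to \cite{AAHM} also covers diffusions
proportional to a single coefficient \cite{FM,GLY} and first order terms
\cite{WCWW,XZN}.

When the coupling goes both ways, the two components have to be estimated with
the same weight, whereas $x^{2-\alpha}$ depends on the exponent. The idea of
\cite{AAHM} is to use $x^{2-\beta}$ for both, with
$\max(\alpha_1,\alpha_2)\le\beta<1$. This creates a singular term, which is
absorbed by a Hardy--Poincar\'e inequality with its sharp constant. The resulting
estimate is joined to the one of \cite{FI} by cut-offs, a Caccioppoli inequality
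and a comparison of two weights. Further local energy estimates then remove one
of the two observations.

We keep the idea of a common weight, but near $x=0$ we take the excluded value
$\beta=1$, at which the margin in that absorption is zero. The weight is then
smooth. If the unknown is divided by the stationary solution $x^{1-\alpha}$,
\emph{no singular term appears}, and one computation gives a Carleman estimate on
the whole interval. We apply it to the adjoint system, written forward in time:
\begin{equation}\label{adj}
\begin{aligned}
&U_t-(x^{\alpha_1}U_x)_x+b_{11}U+b_{21}V=0 &&\text{in }Q,\\
&V_t-(x^{\alpha_2}V_x)_x+b_{22}V+b_{12}U=0 &&\text{in }Q,\\
&U=V=0 &&\text{on }(0,T)\times\{0,1\}.
\end{aligned}
\end{equation}
The observation of $V$ is then removed with one test function.

Several of the devices used are known. The splitting of the conjugated operator
is the usual one \cite{FI,CMV}. Degenerate weights whose slope changes sign inside
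the control region appear in \cite{AAF,DLV}, where they depend on the diffusion
coefficient. Division by a stationary solution is the classical ground state
substitution; see \cite{BV} for Hardy inequalities and \cite{ESV} for related
Carleman estimates with inverse square potentials. Testing one equation against
the other unknown goes back to \cite{dT,ABD}. Absorbing local terms by parabolic
regularity, with weights depending only on time, is familiar from \cite{FGIP,G}.

Section 2 recalls the functional setting. Section 3 contains the Carleman
estimates, and Section 4 derives observability and null controllability. An
elementary lemma that justifies the integrations by parts is proved in the
Appendix.

\section{Well-posedness}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar
product of $L^2(Q)$, and $\|\cdot\|_I$ for the norm of $L^2((0,T)\times I)$. The
same notation is used for pairs. For $\alpha\in(0,1)$ let
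$A_\alpha y=(x^\alpha y_x)_x$ and
\begin{align*}
H^1_\alpha&=\{y\text{ absolutely continuous on }[0,1]:\
 x^{\alpha/2}y_x\in L^2(0,1),\ y(0)=y(1)=0\},\\
H^2_\alpha&=\{y\in H^1_\alpha:\ x^\alpha y_x\in H^1(0,1)\},\qquad
W_\alpha=L^2(0,T;H^2_\alpha)\cap H^1(0,T;L^2(0,1)).
\end{align*}
The operator $-A_\alpha$ with domain $H^2_\alpha$ is the nonnegative self-adjoint
operator in $L^2(0,1)$ associated with the form $\int_0^1x^\alpha y_x^2$ on
$H^1_\alpha$; see \cite{CMP,ACF}. We give $H^2_\alpha$ the graph norm. This norm
controls $\int_0^1x^\alpha y_x^2=-\int_0^1yA_\alpha y$, so
\begin{equation}\label{ell}
\|x^\alpha y_x\|_{H^1(0,1)}+\|y\|_{H^2(\omega_1)}\le C\|y\|_{H^2_\alpha}.
\end{equation}
Put $\mathbb H=L^2(0,1)^2$ and
$\mathcal A=\operatorname{diag}(A_{\alpha_1},A_{\alpha_2})$. The following facts
are standard for self-adjoint generators and their bounded perturbations.

\begin{proposition}
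\textup{(i)} For initial data in $\mathbb H$, systems \eqref{sys} and \eqref{adj}
have unique mild solutions in $C([0,T];\mathbb H)$, depending continuously on the
data. A solution $Y=(U,V)$ of \eqref{adj} satisfies
\begin{equation}\label{energy}
\|Y(T)\|_{\mathbb H}\le C\|Y(t)\|_{\mathbb H},\qquad 0\le t\le T.
\end{equation}
\textup{(ii)} For initial data in the dense subspace
$H^1_{\alpha_1}\times H^1_{\alpha_2}$, the solutions belong to
$W_{\alpha_1}\times W_{\alpha_2}$. We call these solutions regular.

\noindent\textup{(iii)} If $z\in W_\alpha$ vanishes at $t=0$ and $t=T$, then
\begin{equation}\label{orth}
\langle A_\alpha z,z_t\rangle
=-\frac12\Big[\int_0^1x^\alpha z_x^2\,dx\Big]_{t=0}^{t=T}=0.
\end{equation}
\end{proposition}

\section{Carleman estimates}

Fix $\omega'=(a',b')\Subset\omega_1$ and a function $\psi\in C^\infty([0,1])$ with
\[
\psi'(x)=1\ \text{ on }[0,a'],\qquad \psi'(x)=-1/x\ \text{ on }[b',1].
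\]
Choose $\kappa>\max\psi-\min\psi$ and add a constant to $\psi$ so that
\begin{equation}\label{range}
-5\kappa<\psi<-4\kappa\quad\text{on }[0,1].
\end{equation}
For $s\ge1$ define
\[
\tau(t)=\frac{s}{t^2(T-t)^2},\qquad \varphi(t,x)=\tau(t)\psi(x).
\]
Constants $C$ never depend on the function being estimated. Until $s$ is fixed,
they do not depend on $s$ either.

\begin{remark}
The weights have three properties that we shall use.
\begin{itemize}
\item For every $j\ge0$, the function $\tau^je^\varphi$ is smooth on
$\overline Q$ and vanishes at $t=0,T$.
\item Direct differentiation gives
\begin{equation}\label{tau}
\tau+|\dot\tau|+|\ddot\tau|\le C\tau^2/s;\qquad\text{in particular }\tau\ge s/C.
\end{equation}
\item For $\alpha\in(0,1)$, the function $g=2x\psi''+\alpha\psi'$ equals $\alpha$
on $[0,a']$ and $(2-\alpha)/x$ on $[b',1]$. Hence
\begin{equation}\label{convex}
g\ge\alpha\quad\text{and}\quad|\psi'|\ge1\qquad\text{outside }\omega'.
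\end{equation}
\end{itemize}
\end{remark}

The first estimate concerns a single equation.

\begin{theorem}\label{scalar}
Let $\alpha\in(0,1)$. There are $C$ and $s_0$ such that, for all $s\ge s_0$ and
$y\in W_\alpha$,
\[
\|\tau e^\varphi y\|^2\le C\|e^\varphi(y_t-A_\alpha y)\|^2
+C\int_0^T\!\!\int_{\omega'}\tau^3e^{2\varphi}(y^2+y_x^2).
\]
\end{theorem}

\begin{proof}
Set
\[
\nu=1-\alpha,\qquad z=e^\varphi y,\qquad w=x^{-\nu}z,\qquad
E=\iint_Q x\,(\tau w_x^2+\tau^3w^2).
\]
By Lemma \ref{trace}, $z\in W_\alpha$ and all the integrals below are finite.
Moreover, for almost every $t$, both $w$ and $xw_x$ belong to $H^1(0,1)$, with
$w=0$ at $x=1$ and $xw_x=0$ at $x=0$. Integrating $(xw^2)_x$ gives
\begin{equation}\label{lower}
\|\tau z\|^2\le\iint_Q\tau^2w^2=-2\iint_Q\tau^2x\,ww_x\le E.
\end{equation}
It therefore suffices to bound $E$.

We have $e^\varphi(y_t-A_\alpha y)=L^+z+L^-z$, where
\begin{align*}
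L^+z&=-A_\alpha z-qz, & q&=\dot\tau\psi+\tau^2x^\alpha\psi'^2,\\
L^-z&=z_t+\tau Dz, & Dz&=2x^\alpha\psi'z_x+(x^\alpha\psi')'z.
\end{align*}
By \eqref{orth},
\begin{equation}\label{cross}
\tfrac12\|e^\varphi(y_t-A_\alpha y)\|^2\ge\langle L^+z,L^-z\rangle
=-\langle qz,L^-z\rangle-\langle A_\alpha z,\tau Dz\rangle.
\end{equation}
For the first term on the right, note that $zDz=(x^\alpha\psi'z^2)_x$ and
$q_x=\dot\tau\psi'+\tau^2x^{\alpha-1}\psi'g$. Thus
\begin{equation}\label{first}
\begin{aligned}
-\langle qz,L^-z\rangle
&=\iint_Q\big(\tfrac12q_t+\tau x^\alpha\psi'q_x\big)z^2\\
&=\iint_Q\big(\tau^3g\psi'^2x+2\tau\dot\tau\psi'^2x^{1+\nu}
 +\tfrac12\ddot\tau\psi x^{2\nu}\big)w^2.
\end{aligned}
\end{equation}
For the second term, the identity $x^\alpha z_x=xw_x+\nu w$ gives
\[
A_\alpha z=(xw_x)_x+\nu w_x,\qquad Dz=2\psi'xw_x+mw,\qquad
m:=x\psi''+(1+\nu)\psi'.
\]
All these coefficients are smooth on $[0,1]$. So is $r:=xm'-\nu m$, and
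$r(0)=-\nu(1+\nu)$. At fixed $t$, using $\psi'(1)=-1$, we obtain
\begin{equation}\label{second}
\begin{aligned}
-\int_0^1A_\alpha z\,Dz
&=-\int_0^1\Big(\psi'\big((xw_x)^2\big)_x+(xw_x)_x\,mw
 +2\nu\psi'xw_x^2+\nu m\,ww_x\Big)\\
&=w_x(1)^2+\int_0^1(x\psi''+m-2\nu\psi')\,xw_x^2+\int_0^1r\,ww_x\\
&=w_x(1)^2+\frac{\nu(1+\nu)}2\,w(0)^2+\int_0^1g\,xw_x^2-\frac12\int_0^1r'w^2.
\end{aligned}
\end{equation}
Both boundary terms are nonnegative. Hence \eqref{first} and \eqref{second} yield
\[
\langle L^+z,L^-z\rangle\ge\iint_Q g\,x\,(\tau w_x^2+\tau^3\psi'^2w^2)
-C\iint_Q\big(\tau|\dot\tau|x+|\ddot\tau|+\tau\big)w^2.
\]
The last integral is at most $CE/s$, by \eqref{tau} and \eqref{lower}. Using
\eqref{convex} in the first integral, we get
\[
\langle L^+z,L^-z\rangle\ge\Big(\alpha-\frac Cs\Big)E
-C\int_0^T\!\!\int_{\omega'}(\tau w_x^2+\tau^3w^2).
\]
On $\omega'$ we have
$\tau w_x^2+\tau^3w^2\le C\tau^3e^{2\varphi}(y^2+y_x^2)$. For large $s$, the
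theorem now follows from \eqref{cross} and \eqref{lower}.
\end{proof}

Since $\varphi$ does not depend on $\alpha$, the estimate passes directly to the
system.

\begin{corollary}\label{two}
For $s$ large enough, every regular solution $Y=(U,V)$ of \eqref{adj} satisfies
\[
\|e^\varphi Y\|^2\le C\int_0^T\!\!\int_{\omega'}\tau^3e^{2\varphi}(|Y|^2+|Y_x|^2).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{scalar} to $U$ and to $V$, and add. Since
$|Y_t-\mathcal AY|\le C|Y|$ pointwise and $\tau\ge s/C$, the source terms are
absorbed by $\|\tau e^\varphi Y\|^2$ when $s$ is large.
\end{proof}

Fix such an $s$ and put $\rho(t)=e^{-\kappa\tau(t)}$. Then $\rho\le1$, the
derivative $\dot\rho$ is bounded, and $\rho$ vanishes at $t=0,T$. The inequalities
in \eqref{range} are strict, so
\begin{equation}\label{rho}
\rho^5+|(\rho^5)_t|\le Ce^\varphi,\qquad \tau^3e^{2\varphi}\le C\rho^8
\qquad\text{in }Q.
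\end{equation}
The next estimate observes $U$ alone.

\begin{theorem}\label{one}
Assume \eqref{coupling}. Every solution $Y=(U,V)$ of \eqref{adj} with initial data
in $\mathbb H$ satisfies
\[
N:=\|\rho^5Y\|+\|\rho^5Y_t\|+\|\rho^5\mathcal AY\|\le C\|U\|_\omega .
\]
\end{theorem}

\begin{proof}
Suppose first that $Y$ is regular, so that $N<\infty$. For $Z=\rho^5Y$,
\eqref{orth}, \eqref{adj} and \eqref{rho} give
\[
\|Z_t\|^2+\|\mathcal AZ\|^2=\|Z_t-\mathcal AZ\|^2\le C\|e^\varphi Y\|^2,
\]
and hence $N\le C\|e^\varphi Y\|$. We now use Corollary \ref{two}, \eqref{rho},
the interpolation inequality
$\|f\|_{H^1(\omega')}^2\le C\|f\|_{H^2(\omega')}\|f\|_{L^2(\omega')}$ and
\eqref{ell}:
\begin{equation}\label{interp}
N^2\le C\int_0^T\rho^8\|Y(t)\|_{H^1(\omega')}^2\,dt
\le CN\,\|\rho^3Y\|_{\omega'} .
\end{equation}

Take $\chi\in C_c^\infty(\omega_1)$ with $\chi\ge0$ and $\chi=1$ on $\omega'$.
Test the first equation of \eqref{adj} against $\zeta=\chi\rho^6V$, and move all
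derivatives onto $\zeta$. By \eqref{coupling},
\[
\mu\|\rho^3V\|_{\omega'}^2\le|\langle b_{21}V,\zeta\rangle|
=\big|\big\langle U,\ \zeta_t+(x^{\alpha_1}\zeta_x)_x-b_{11}\zeta\big\rangle\big|
\le CN\|U\|_\omega .
\]
The last step uses \eqref{ell} for $V$ and the bound
$\rho^6+|(\rho^6)_t|\le C\rho^5$. Also
$\|\rho^3U\|_{\omega'}^2\le N\|U\|_\omega$ by the Cauchy--Schwarz inequality.
Together with \eqref{interp}, these bounds give
\[
N^2\le C\|\rho^3Y\|_{\omega'}^2\le CN\|U\|_\omega,
\]
which proves the estimate for regular solutions.

A general solution is a limit in $C([0,T];\mathbb H)$ of regular ones. The
estimate, applied to their differences, shows that they also converge in the norm
$N$. It therefore holds for the limit.
\end{proof}

\begin{remark}
Although it is not needed below, the one-observation Carleman estimate of
\cite[Theorem 3.9]{AAHM} follows from Theorem \ref{one}. Its left side is the sum,
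over $(y,\alpha)=(U,\alpha_1)$ and $(V,\alpha_2)$, of
\[
\iint_Q\big(\theta x^{2\alpha-\beta}y_x^2+\theta^3x^{2+2\alpha-3\beta}y^2\big)
e^{2\lambda\theta(x^{2-\beta}-d)},\qquad \theta=\frac{\sigma}{t^k(T-t)^k},
\]
where $\beta<1$, $k\ge4$, $d\ge5$, $\lambda>0$, and $\sigma\ge1$ is the large
parameter. Since $k>2$, we have
$(\theta+\theta^3)e^{-8\lambda\theta}\le C\rho^{10}$ uniformly in $\sigma$. By
\eqref{ell} and $y(t,0)=0$, we have
$x^\alpha|y_x|+x^{\alpha-1}|y|\le C\|y(t)\|_{H^2_\alpha}$. The integrand is thus at
most $C\rho^{10}x^{-\beta}\|y(t)\|^2_{H^2_\alpha}$, and the sum is at most
$CN^2\le C\|U\|_\omega^2$.
\end{remark}

\section{Observability and null controllability}

\begin{theorem}\label{obs}
Assume \eqref{coupling}. There is $C>0$ such that every solution of \eqref{adj}
with initial data in $\mathbb H$ satisfies
\[
\int_0^1\big(U^2(T,x)+V^2(T,x)\big)\,dx\le C\int_0^T\!\!\int_\omega U^2\,dx\,dt.
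\]
\end{theorem}

\begin{proof}
By \eqref{energy} and Theorem \ref{one},
$\|Y(T)\|_{\mathbb H}^2\int_0^T\rho^{10}dt\le C\|\rho^5Y\|^2\le C\|U\|_\omega^2$.
\end{proof}

The usual duality argument now gives the theorem of \cite{AAHM}.

\begin{theorem}\label{main}
Let $T>0$, $\alpha_1,\alpha_2\in(0,1)$ and $b_{ij}\in L^\infty(Q)$, and assume
\eqref{coupling}. For every $(u_0,v_0)\in\mathbb H$ there is $h\in L^2(Q)$, with
$\|h\|\le C\|(u_0,v_0)\|_{\mathbb H}$, such that the solution of \eqref{sys}
satisfies $u(T,\cdot)=v(T,\cdot)=0$.
\end{theorem}

\begin{proof}
Let $Y=(U,V)$ range over the solutions of \eqref{adj} with the coefficients
$b_{ij}(T-t,x)$, which also satisfy \eqref{coupling}. If $X=(u,v)$ solves
\eqref{sys}, then
\begin{equation}\label{dual}
(X(T),Y(0))_{\mathbb H}=((u_0,v_0),Y(T))_{\mathbb H}
+\int_0^T\!\!\int_\omega h(t,x)\,U(T-t,x)\,dx\,dt.
\end{equation}
For regular solutions this follows by differentiating
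$(X(t),Y(T-t))_{\mathbb H}$, and in general by density. By Theorem \ref{obs}, the
linear functional
\[
U(T-\cdot,\cdot)|_{(0,T)\times\omega}\longmapsto-((u_0,v_0),Y(T))_{\mathbb H}
\]
is well defined on a subspace of $L^2((0,T)\times\omega)$ and has norm at most
$C\|(u_0,v_0)\|_{\mathbb H}$. Let $h$ be its Riesz representative in the closure
of that subspace, extended by zero to $Q$. The right side of \eqref{dual} then
vanishes for every $Y(0)\in\mathbb H$, so $X(T)=0$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{trace}
Let $\alpha\in(0,1)$, $\nu=1-\alpha$, $z\in H^2_\alpha$ and $w=x^{-\nu}z$. Then
$w$ and $xw_x$ belong to $H^1(0,1)$, with norms at most $C\|z\|_{H^2_\alpha}$, and
$xw_x$ vanishes at $x=0$. Moreover, for $\eta\in C^2([0,1])$ we have
$\eta z\in H^2_\alpha$ and
$\|\eta z\|_{H^2_\alpha}\le C\|\eta\|_{C^2}\|z\|_{H^2_\alpha}$.
\end{lemma}

\begin{proof}
Let $F=x^\alpha z_x\in H^1(0,1)\subset C([0,1])$. Since $z(0)=0$,
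\[
w(x)=x^{-\nu}\int_0^x\xi^{-\alpha}F(\xi)\,d\xi
=\int_0^1\xi^{-\alpha}F(\xi x)\,d\xi .
\]
For $0<\xi<1$, the function $x\mapsto F(\xi x)$ has $H^1(0,1)$ norm at most
$\|F\|_{L^\infty}+\|F'\|_{L^2}\le C\|z\|_{H^2_\alpha}$, by \eqref{ell}. As
$\xi^{-\alpha}$ is integrable, $w\in H^1(0,1)$ with the stated bound, and
$w(0)=F(0)/\nu$. The assertions on $xw_x=F-\nu w$ follow. The last assertion
follows from $x^\alpha(\eta z)_x=\eta F+\eta'xw$.
\end{proof}

\section{Conclusion}

For the weakly degenerate operators $(x^\alpha y_x)_x$, the Carleman weight need
not be adapted to the degeneracy. The exponent can be carried by the factor
$x^{1-\alpha}$ in the unknown, and two different exponents then cause no more work
than one. The weak degeneracy is used in Lemma \ref{trace} and in the bound
$x^{1-\alpha}\le1$. Strongly degenerate equations are not treated here.

\end{document}
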